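\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{setup}[lemma]{Setup}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\CC}{\operatorname{C}}
\newcommand{\CAT}{\mathrm{CAT}(0)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Cup products of median classes]{A short proof of the vanishing of\\ cup products with median classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Br\"uck, Fournier-Facio, and L\"oh proved that the bounded cohomology class of a median quasimorphism on a $\CAT$ cube complex has trivial cup product with every non-transverse class of positive degree. We give a short, self-contained proof. The median class of a segment is a transfer from the stabiliser of that segment, so it annihilates all classes that vanish on this stabiliser. This also gives sharper results for groups acting on trees and for right-angled Artin groups.
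\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the vanishing theorem for cup products with median classes of group actions on $\CAT$ cube complexes~\cite{BFFL}. We begin with some background.

The bounded cohomology of a non-abelian free group is infinite-dimensional in degrees $2$ and~$3$, and it is not understood in any higher degree~\cite{Frigerio}. One may try to reach the higher degrees by multiplying known classes, but many such products turn out to be zero.

\subsection{Brooks quasimorphisms}

Counting the occurrences of a word and of its inverse defines a quasimorphism on a free group~\cite{Brooks}, and hence a class of degree~$2$. Vanishing results for products of two such classes are due to Bucher--Monod~\cite{BM} and to Heuer~\cite{Heuer}. Amontova and Bucher~\cite{AB} showed that the second factor can be any class of positive degree.

\subsection{Groups acting on $\CAT$ cube complexes}

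In a cube complex, words are replaced by segments of halfspaces. Counting the translates of a segment~$s$ defines the median quasimorphism~$f_s$. We reprove the following theorem, whose terms are defined in Section~\ref{s:median}.

\begin{thm}[Br\"uck--Fournier-Facio--L\"oh~{\cite[Theorem~1.6]{BFFL}}; Theorems~\ref{thm:main} and~\ref{thm:two}]\label{intro:main}
Let a group $\Gamma$ act on a $\CAT$ cube complex~$X$ whose dimension and staircase length are finite, and let $s$ be an $\h$-segment. Then $f_s$ is a quasimorphism, and
\[ [\delta f_s]\cup\zeta=0\in\HH^{n+2}_{\Gamma,b}(X;\R) \]
for all $n\geq1$ and all $\zeta\in\HH^n_{\Gamma,b}(X;\R)$ that are non-transverse to~$\Gamma s$.

This applies to $\zeta=[\delta f_r]$ whenever $r$ is an $\h$-segment whose first and last halfspaces have orbits non-transverse to those of the first and last halfspaces of~$s$.
\end{thm}

The condition $n\geq1$ is implicit in~\cite{BFFL}: in degree~$0$, the statement would say that all median classes are zero. We deduce Theorem~\ref{intro:main} from a stronger statement.

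\begin{thm}[Theorem~\ref{thm:stab}]\label{intro:stab}
Let $\Gamma$, $X$, and $s$ be as above. Then $[\delta f_s]\cup\zeta=0$ for every class~$\zeta$ whose restriction to the stabiliser of~$s$ is zero.
\end{thm}

In particular, if this stabiliser is amenable, then the median class annihilates all classes of positive degree. Sections~\ref{s:trees} and~\ref{s:raag} contain examples.

\subsection{The proof and its sources}

The original proof, and the later one by Hofmann~\cite{Hofmann} for the wider class of weight quasimorphisms, start from the unbounded primitive $f_s\cup\kappa$ of $\delta f_s\cup\kappa$. They add a correcting coboundary, expand the result, and bound it by cancellation along the sides of a triangle.

We instead write $\delta f_s$ as a sum of cocycles, one for each translate of~$s$, with boundedly many of them non-zero on any given triple. Multiplying each summand by its own primitive of~$\kappa$ gives a cochain that is visibly bounded, and the Leibniz rule computes its coboundary. We also shorten the two geometric steps. The segment count (Lemma~\ref{lem:count}) treats all lengths at once, and non-transversality of two median classes is read off from four vertices (Lemma~\ref{lem:heads}). Medians, convexity, and carriers are not needed. The only inputs are two standard facts on hyperplanes and Dilworth's theorem.

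Several ideas are borrowed. The closest argument is that of Bucher and Frigerio~\cite[Section~4]{BF} for volume classes of manifolds: they split a cocycle into translates indexed by a deck group and multiply each translate by a cone. Lemma~\ref{lem:transfer} is their argument with a stabiliser allowed, and it is an infinite-index form of the classical projection formula~\cite[Chapter~V]{Brown}. Cocycles with one coordinate for each segment appear in work of Monod--Shalom~\cite{MS} and Bucher--Monod~\cite{BM} on trees, and of Chatterji--Fern\'os--Iozzi~\cite{CFI} on cube complexes. Coning at the ends of a segment and building a staircase from a chain decomposition both come from~\cite{BFFL}. Indeed, up to averaging over the two ends, our primitive is the one that results from the computation there. What is new is the recognition of the median class as a transfer, which makes that computation unnecessary, together with the shorter geometric arguments.

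\subsection*{Organization of the paper}

Section~\ref{s:bc} fixes notation and proves the projection formula. Theorems~\ref{intro:main} and~\ref{intro:stab} are proved in Section~\ref{s:median}. Sections~\ref{s:trees} and~\ref{s:raag} give applications and are not needed for these proofs.

\section{Bounded cohomology}\label{s:bc}

\subsection{Equivariant bounded cohomology}

Let $\Gamma$ act on a non-empty set~$S$. An \emph{$n$-cochain} is a function $S^{n+1}\to\R$. We use the simplicial coboundary~$\delta$ and the product
\[ (a\cup b)(x_0,\dots,x_{p+q})=a(x_0,\dots,x_p)\cdot b(x_p,\dots,x_{p+q}), \]
which satisfies $\delta(a\cup b)=\delta a\cup b+(-1)^p a\cup\delta b$. The action $(\gamma\cdot a)(x_0,\dots,x_p)=a(\gamma^{-1}x_0,\dots,\gamma^{-1}x_p)$ respects both operations.

The bounded invariant cochains form a complex $\CC^*_{\Gamma,b}(S;\R)$ with cohomology $\HH^*_{\Gamma,b}(S;\R)$. For a subgroup $\Lambda\leq\Gamma$, the inclusion of complexes induces the \emph{restriction} $\HH^*_{\Gamma,b}(S;\R)\to\HH^*_{\Lambda,b}(S;\R)$. A \emph{quasimorphism} of the action is an invariant $1$-cochain~$f$ such that $\delta f$ is bounded.

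Taking $S=\Gamma$ gives $\HH^*_b(\Gamma;\R)$. For general~$S$ and $x\in S$, the orbit map $o_x\colon\gamma\mapsto\gamma x$ induces a ring homomorphism $o_x^*\colon\HH^*_{\Gamma,b}(S;\R)\to\HH^*_b(\Gamma;\R)$. It sends $[\delta f]$ to the class of the quasimorphism $\gamma\mapsto f(x,\gamma x)$ of~$\Gamma$.

Let $\kappa\in\CC^n_{\Gamma,b}(S;\R)$ be a cocycle with $n\geq1$. Its \emph{cone} at $z\in S$ is the bounded $(n-1)$-cochain $\kappa_z(x_1,\dots,x_n):=\kappa(z,x_1,\dots,x_n)$. The equation $\delta\kappa(z,x_0,\dots,x_n)=0$ and the invariance of~$\kappa$ say that
\begin{equation}\label{eq:cone}
\delta\kappa_z=\kappa\qquad\text{and}\qquad\gamma\cdot\kappa_z=\kappa_{\gamma z}\quad\text{for all }\gamma\in\Gamma.
\end{equation}

\subsection{Transfer}

\begin{lemma}[projection formula]\label{lem:transfer}
Let $\Lambda\leq\Gamma$, let $c\in\CC^2_{\Lambda,b}(S;\R)$ be a cocycle, and let $N\in\mathbb{N}$. Suppose that at each point of~$S^3$, the sum
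\[ \tr c:=\sum_{\gamma\Lambda\in\Gamma/\Lambda}\gamma\cdot c \]
has at most $N$ non-zero terms. Then $\tr c$ is a cocycle in $\CC^2_{\Gamma,b}(S;\R)$, and $[\tr c]\cup\zeta=0$ for every $\zeta\in\HH^n_{\Gamma,b}(S;\R)$, $n\geq1$, whose restriction to~$\Lambda$ is zero.
\end{lemma}

\begin{proof}
Let $\kappa$ represent~$\zeta$, write $\kappa=\delta\theta$ with $\theta\in\CC^{n-1}_{\Lambda,b}(S;\R)$, and put
\[ \beta:=\sum_{\gamma\Lambda\in\Gamma/\Lambda}\gamma\cdot(c\cup\theta)=\sum_{\gamma\Lambda\in\Gamma/\Lambda}(\gamma\cdot c)\cup(\gamma\cdot\theta). \]
Both $\tr c$ and $\beta$ are invariant, because $\Gamma$ permutes their summands. Both have at most $N$ non-zero terms at each point, so they are bounded and $\delta$ can be applied term by term. Hence $\delta\tr c=0$, and
\[ \delta\beta=\sum_{\gamma\Lambda\in\Gamma/\Lambda}(\gamma\cdot c)\cup(\gamma\cdot\kappa)=(\tr c)\cup\kappa. \qedhere \]
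\end{proof}

\section{Median quasimorphisms}\label{s:median}

The definitions in this section are those of~\cite{BFFL}.

\subsection{Preliminaries on $\CAT$ cube complexes}

Let $X$ be a $\CAT$ cube complex with vertex set~$V$. We regard halfspaces as subsets of~$V$ and write $\overline h:=V\setminus h$. The pair $\{h,\overline h\}$ is a \emph{hyperplane}. Halfspaces $h$ and $k$ are \emph{transverse}, written $h\pitchfork k$, if each of $h,\overline h$ meets each of $k,\overline k$. Let $[x,y]_\h$ be the set of halfspaces that contain~$y$ but not~$x$. We use two standard facts~\cite{Sageev}:
\begin{enumerate}
\item[(H1)] The number of hyperplanes separating two vertices is their distance in the $1$-skeleton. So $[x,y]_\h$ is finite, and adjacent vertices are separated by exactly one hyperplane.
\item[(H2)] A set of pairwise transverse halfspaces has at most $\dim X$ elements.
\end{enumerate}

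A \emph{staircase} of length~$q$ consists of halfspaces $a_1\supsetneq\dots\supsetneq a_q$ and $b_1\supsetneq\dots\supsetneq b_q$ such that $a_i\supsetneq b_i$ for all~$i$ and $a_i\pitchfork b_j$ for all $j<i$. The \emph{staircase length} of~$X$ is the supremum of these lengths.

\begin{setup}\label{setup}
The group $\Gamma$ acts by combinatorial automorphisms on a $\CAT$ cube complex~$X$ of finite dimension~$d$ and finite staircase length~$\sigma$. We write $\HH^*_{\Gamma,b}(X;\R)$ for $\HH^*_{\Gamma,b}(V;\R)$.
\end{setup}

\subsection{Median quasimorphisms and median classes}

\begin{defi}[segment, median quasimorphism]
An \emph{$\h$-segment}, or simply \emph{segment}, of length $l\geq1$ is a chain of halfspaces $h_1\supsetneq\dots\supsetneq h_l$ that is \emph{tight}: no halfspace lies strictly between $h_j$ and~$h_{j+1}$. For a segment~$s$ with orbit~$\Gamma s$, the \emph{median quasimorphism} is the invariant $1$-cochain
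\[ f_s(x,y):=\#\{t\in\Gamma s\mid t\subset[x,y]_\h\}-\#\{t\in\Gamma s\mid t\subset[y,x]_\h\}. \]
We denote the stabiliser of~$s$ by~$\Gamma_s$.
\end{defi}

A segment $t=(h_1\supset\dots\supset h_l)$ partitions~$V$ into three \emph{zones}:
\[ A_t:=\overline{h_1},\qquad M_t:=h_1\setminus h_l,\qquad B_t:=h_l. \]
We have $t\subset[x,y]_\h$ if and only if $x\in A_t$ and $y\in B_t$. Let $u_t\colon V^2\to\R$ be $1$ on $A_t\times B_t$, $-1$ on $B_t\times A_t$, and $0$ elsewhere. Then
\begin{equation}\label{eq:sum}
f_s=\sum_{t\in\Gamma s}u_t=\sum_{\gamma\Gamma_s\in\Gamma/\Gamma_s}\gamma\cdot u_s,
\end{equation}
and this sum is finite at each point by~(H1).

\begin{lemma}\label{lem:count}
In Setup~\ref{setup}, let $x,m,y\in V$. At most $(l-1)\sigma d^l$ segments~$t$ of length~$l$ satisfy $x\in A_t$, $m\in M_t$, and $y\in B_t$.
\end{lemma}

\begin{proof}
All halfspaces of these segments belong to $[x,y]_\h$. Two members of $[x,y]_\h$ that are incomparable under inclusion are transverse, since $y$ lies in both and $x$ in neither. Dilworth's theorem~\cite{Dilworth} states that a finite poset whose antichains have at most $d$ elements can be partitioned into at most $d$ chains. By~(H2), we may fix such a partition of $[x,y]_\h$.

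The \emph{type} of one of our segments $(h_1\supset\dots\supset h_l)$ records which chain contains each~$h_j$, and the index $i<l$ for which $m\in h_i\setminus h_{i+1}$. There are at most $(l-1)d^l$ types. We show that each contains at most $\sigma$ segments.

Let $(h_j)$ and $(h'_j)$ be distinct segments of the same type, so that $h_j$ and $h'_j$ are comparable for every~$j$. For $j<l$, tightness gives
\[ h_j\supsetneq h'_j\iff h_{j+1}\supsetneq h'_{j+1}. \]
Indeed, if only the left side held, then $h_j\supsetneq h'_j\supsetneq h_{j+1}$; if only the right side held, then $h'_j\supsetneq h_{j+1}\supsetneq h'_{j+1}$. So, up to exchanging the two segments, $h_j\supsetneq h'_j$ for all~$j$. Now $h'_i\not\subset h_{i+1}$ because of~$m$, and $h'_i\supsetneq h_{i+1}$ is excluded by tightness. Hence $h'_i\pitchfork h_{i+1}$. Thus, if we list the segments of this type in decreasing order, their $i$-th and $(i+1)$-st halfspaces form a staircase.
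\end{proof}

\begin{prop}[the median class is a transfer]\label{prop:transfer}
In Setup~\ref{setup}, let $s$ be a segment of length~$l$. Then $c=\delta u_s$ and $\Lambda=\Gamma_s$ satisfy the hypothesis of Lemma~\ref{lem:transfer} with $N=6(l-1)\sigma d^l$, and $\tr c=\delta f_s$. In particular, $f_s$ is a quasimorphism.
\end{prop}

\begin{proof}
The cocycle $\delta u_s$ is bounded and $\Gamma_s$-invariant, and the summands of its transfer are the $\delta u_t$ with $t\in\Gamma s$. The function $u_t$ is antisymmetric and depends only on the zones of its arguments. Therefore
\[ \delta u_t(x,y,z)=u_t(y,z)-u_t(x,z)+u_t(x,y) \]
is zero unless $x,y,z$ lie in three different zones of~$t$. Applying Lemma~\ref{lem:count} to the six orderings of $x,y,z$ gives the bound~$N$, and \eqref{eq:sum} gives $\tr c=\delta f_s$.
\end{proof}

\subsection{Cup products of median classes with non-transverse classes}

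Lemma~\ref{lem:transfer} and Proposition~\ref{prop:transfer} together prove:

\begin{thm}\label{thm:stab}
In Setup~\ref{setup}, let $s$ be a segment and let $n\geq1$. If $\zeta\in\HH^n_{\Gamma,b}(X;\R)$ restricts to zero in $\HH^n_{\Gamma_s,b}(X;\R)$, then $[\delta f_s]\cup\zeta=0$.\qed
\end{thm}

\begin{defi}[heads, non-transverse class]
A \emph{head} of a halfspace~$h$ is a vertex of~$\overline h$ that has a neighbour in~$h$. Every halfspace has a head. The \emph{heads} of a segment $(h_1\supset\dots\supset h_l)$ are the heads of~$h_1$, and its \emph{tails} are the heads of~$\overline{h_l}$.

A bounded invariant cocycle~$\kappa$ is \emph{non-transverse} to~$\Gamma s$ if, for each $t\in\Gamma s$, the cones of~$\kappa$ at all heads of~$t$ agree, and so do the cones at all tails of~$t$. A class is \emph{non-transverse} to~$\Gamma s$ if one of its representatives is.
\end{defi}

\begin{thm}\label{thm:main}
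In Setup~\ref{setup}, let $s$ be a segment and let $n\geq1$. If $\zeta\in\HH^n_{\Gamma,b}(X;\R)$ is non-transverse to~$\Gamma s$, then $[\delta f_s]\cup\zeta=0$.
\end{thm}

\begin{proof}
Choose a non-transverse representative~$\kappa$ and a head~$\alpha$ of~$s$. Since $\Gamma_s$ permutes the heads of~$s$, \eqref{eq:cone} shows that $\kappa_\alpha$ is a bounded $\Gamma_s$-invariant primitive of~$\kappa$. Now apply Theorem~\ref{thm:stab}.
\end{proof}

\subsection{Cup products of two median classes}

\begin{lemma}\label{lem:heads}
If a halfspace $k$ separates two heads of a halfspace~$h$, then $h\pitchfork k$.
\end{lemma}

\begin{proof}
Let $\alpha\in k$ and $\alpha'\in\overline k$ be heads of~$h$, with respective neighbours $\nu,\nu'\in h$. Both heads lie in~$\overline h$, so $k\notin\{h,\overline h\}$. By~(H1), we get $\nu\in k$ and $\nu'\in\overline k$. The four vertices $\alpha,\alpha',\nu,\nu'$ show that $h\pitchfork k$.
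\end{proof}

Two halfspaces have \emph{non-transverse orbits} if no translate of one is transverse to a translate of the other.

\begin{thm}\label{thm:two}
In Setup~\ref{setup}, let $s=(h_1\supset\dots\supset h_l)$ and $r=(k_1\supset\dots\supset k_p)$ be segments. Suppose that $h_i$ and $k_j$ have non-transverse orbits for $i\in\{1,l\}$ and $j\in\{1,p\}$. Then $\delta f_r$ is non-transverse to~$\Gamma s$, and hence $[\delta f_s]\cup[\delta f_r]=0$.
\end{thm}

\begin{proof}
Let $h$ be a translate of $h_1$ or of~$\overline{h_l}$. By Lemma~\ref{lem:heads}, no translate of $k_1$ or~$k_p$ separates two heads of~$h$. So for each $t\in\Gamma r$, all heads~$\alpha$ of~$h$ lie in the same zone of~$t$. By~\eqref{eq:sum}, $f_r(\alpha,\cdot)$ does not depend on~$\alpha$, and so neither does
\[ (\delta f_r)_\alpha(x,y)=f_r(x,y)-f_r(\alpha,y)+f_r(\alpha,x). \]
This is non-transversality, and Theorem~\ref{thm:main} applies.
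\end{proof}

This completes the proof of Theorem~\ref{intro:main}.

\begin{rem}[one halfspace suffices]
The group $\Gamma_s$ preserves every halfspace of~$s$, so the proof of Theorem~\ref{thm:main} works with the heads of any single~$h_i$. Consequently, the product in Theorem~\ref{thm:two} vanishes as soon as the orbit of one~$h_i$ is non-transverse to the orbits of $k_1$ and~$k_p$.
\end{rem}

\section{Trees}\label{s:trees}

In a tree, segments correspond to oriented geodesic paths, and $d,\sigma\leq1$. Each halfspace has exactly one head, so non-transversality is automatic. Thus, by Theorem~\ref{thm:main}, the median classes of an action on a tree~$T$ annihilate $\HH^n_{\Gamma,b}(T;\R)$ for all $n\geq1$, which is~\cite[Theorem~1.4]{BFFL}.

For the bounded cohomology of the group itself, we have the following statement, valid in any dimension.

\begin{cor}\label{cor:amenable}
In Setup~\ref{setup}, let $s$ be a segment with amenable stabiliser and let $x\in V$. Then $o_x^*[\delta f_s]\cup\zeta=0$ for all $n\geq1$ and all $\zeta\in\HH^n_b(\Gamma;\R)$.
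\end{cor}

\begin{proof}
Let $\kappa$ represent~$\zeta$. Averaging the cones $\kappa_\gamma$, $\gamma\in\Gamma_s$, pointwise with a left-invariant mean on~$\Gamma_s$ gives a bounded $\Gamma_s$-invariant primitive of~$\kappa$, by~\eqref{eq:cone}. Since $o_x$ is equivariant, Proposition~\ref{prop:transfer} lets us apply Lemma~\ref{lem:transfer} to $S=\Gamma$, $\Lambda=\Gamma_s$, and $c=o_x^*\delta u_s$.
\end{proof}

For trees, this was known when all vertex stabilisers are amenable~\cite[Corollary~1.5]{BFFL}. That case is included, because $\Gamma_s$ fixes the head of~$s$.

\section{Right-angled Artin groups}\label{s:raag}

Let $\Gamma$ be the right-angled Artin group of a finite simplicial graph~$G$, and let $X$ be the universal covering of its Salvetti complex~\cite{Charney}. This complex has finite dimension and finite staircase length~\cite[Lemma~4.17]{Fioravanti}, so Setup~\ref{setup} applies.

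Each halfspace carries a $\Gamma$-invariant \emph{label}, which is a vertex of~$G$. We use two standard properties of labels. Transverse halfspaces have adjacent labels, since their hyperplanes cross in a square. The stabiliser of a halfspace with label~$v$ is conjugate to the subgroup generated by the set $\lk(v)$ of neighbours of~$v$.

\begin{cor}
Let $s$ be a segment in~$X$ with labels $v_1,\dots,v_l$, and let $x\in V$.
\begin{enumerate}
\item If neither $v_1$ nor $v_l$ is adjacent to the first or last label of a segment~$r$, then $o_x^*[\delta f_s]\cup o_x^*[\delta f_r]=0$.
\item If $\lk(v_1)\cap\dots\cap\lk(v_l)$ is empty or spans a complete graph, then $o_x^*[\delta f_s]$ annihilates $\HH^n_b(\Gamma;\R)$ for all $n\geq1$.
\end{enumerate}
\end{cor}

\begin{proof}
The first part follows from Theorem~\ref{thm:two}. For the second, let $\rho_i$ be the endomorphism of~$\Gamma$ that fixes the generators in $\lk(v_i)$ and kills the others. Each $\gamma\in\Gamma_s$ is conjugate to an element fixed by~$\rho_i$, so $\rho_i(\gamma)$ is conjugate to~$\gamma$. The same then holds for $\rho:=\rho_1\circ\dots\circ\rho_l$, which is therefore injective on~$\Gamma_s$. The image of~$\rho$ is generated by $\bigcap_i\lk(v_i)$, so it is abelian. Hence $\Gamma_s$ is abelian, and Corollary~\ref{cor:amenable} applies.
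\end{proof}

The first part is~\cite[Corollary~1.7]{BFFL}. The second was obtained in~\cite[Section~5.2]{BFFL} when $v_1$ and $v_l$ are isolated vertices. If $G$ has no cycle of length~$4$, it now applies to every segment that carries two different labels.

\end{document}
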